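\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
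\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[$S$-integral points on orbit closures of forms]
{$S$-integral points on orbit closures of forms: repeated roots, error terms, and many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic number of $S$-integral points of bounded height on every three-dimensional $\SL_2$-orbit closure of a binary form, over any number field. For forms over $\bQ$ with distinct roots and degree at least four, we obtain an error term as strong as Selberg's bound in the hyperbolic circle problem, up to the Ramanujan exponent. For cubic forms we determine the error asymptotically. We also prove a formula with a power saving for every nonsingular form of degree at least three in any number of variables. These results extend a theorem of Tanimoto and Tanis.
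\end{abstract}

\maketitle

\section*{Introduction}

To count integral points on a homogeneous space, one usually compares an orbit of an arithmetic group with the volume of a height ball. For symmetric varieties this was done in \cite{DRS93} and \cite{EM93}, and for their $S$-integral points, with an error term, in \cite{BO12}. Orbit closures of forms are a basic example outside this framework, because the group acts on the compactification from one side only.

We first fix the problem. Let $F$ be a number field of degree $d$, let $S$ be a set of $s<\infty$ places containing the archimedean ones, and let $\fo_S$ be the ring of $S$-integers. Let $W$ be the space of forms of degree $n\ge3$ in $m\ge2$ variables, with the action $f\mapsto f\circ g$ of $\SL_m$. Take $f\in W(F)$ such that $[f]\in\bP(W)$ has finite stabilizer. This holds when $f$ is nonsingular, and for $m=2$ it means that $f$ has at least three distinct roots. Let $U_f$ be the orbit of $[f]$, let $X_f$ be its closure, and put $D_f=X_f\setminus U_f$. Taking closures in $\bP(W)$ over the integers of $F$ gives a model $\cU_f=\mathcal X_f\setminus\mathcal D_f$. We always assume that $\cU_f(\fo_S)\neq\emptyset$, and we study
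$$
N(\cU_f,T)=\#\{P\in\cU_f(\fo_S)\mid \sH(P)\le T\},
$$
where $\sH$ is the height of Section~\ref{sec:heights}. Building on the case $S=\{\infty\}$ due to Duke, Rudnick and Sarnak, and on the geometry in \cite{HT03}, Tanimoto and Tanis obtained the following.

\begin{theo}[\cite{TT14}]\label{theo:TT}
Let $F=\bQ$, $m=2$ and $n\ge5$, and let $f$ be a general form with distinct roots. Then $N(\cU_f,T)\sim cT^{2/n}(\log T)^{s-1}$.
\end{theo}

The closest result with an error term is due to Gorodnik and Nevo \cite[Section 2.3]{GN10}. It concerns $F=\bQ$, $S=\{\infty\}$ and forms without nontrivial real zeros. They obtain the error $O(T^{7/(4n)+\ep})$ for $m=2$, and a power saving for every $m$. For integral points on more general homogeneous spaces, see \cite{Zha24}. Rational points of bounded anticanonical height on one-sided compactifications are treated in \cite{TBTT26}.

Our first theorem removes all hypotheses from Theorem~\ref{theo:TT}. Two new orders of growth appear.

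\begin{theo}\label{theo:binary}
Let $m=2$, and let $k$ be the largest multiplicity of a root of $f$. For every $F$ and $S$ there is $c>0$ such that
$$
N(\cU_f,T)\sim
\begin{cases}
cT^{2/n}(\log T)^{s-1}& \text{if } k<n/2,\\
cT^{2/n}(\log T)^{2s-1}& \text{if } k=n/2,\\
cT^{1/(n-k)}(\log T)^{2s-2}& \text{if } k>n/2.
\end{cases}
$$
\end{theo}

We measure error terms against the normalized volume $\cV(T)$ of the height balls, defined in \eqref{eq:orbits}.

\begin{theo}\label{theo:error}
Let $F=\bQ$ and $m=2$, and let $f$ be any form with distinct roots.
\begin{enumerate}
\item For every $S$ we have
$$
N(\cU_f,T)=\cV(T)+
\begin{cases}
O(T^{\frac{57}{41n}+\ep})&\text{if } n\ge5,\\
O(T^{\frac{89}{253}+\ep})&\text{if } n=4.
\end{cases}
$$
Under the Ramanujan conjecture the error is $O(T^{\frac4{3n}+\ep})$ for all $n\geq4$.
\item If $S=\{\infty\}$ and $n\ge4$, then unconditionally $N(\cU_f,T)=cT^{\frac2n}+O(T^{\frac4{3n}+\ep})$.
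\item If $n=3$, then for every $S$ there is $c'>0$ such that
$$
N(\cU_f,T)-\cV(T)\sim-c'\,T^{1/2}(\log T)^{2s-2}.
$$
\end{enumerate}
\end{theo}

Thus the true size of the error is known for cubic forms. The error in (2) is the $2/3$-rd power of the main term, as in Selberg's bound for hyperbolic circles. Our last theorem allows any number of variables.

\begin{theo}\label{theo:general}
Let $f$ be nonsingular, and put
$$
a=\frac{m(m-1)}n,\qquad \delta=\frac1{2n(m+1)(d+2)}.
$$
For every $F$ and $S$ we have
$$
N(\cU_f,T)=\cV(T)+O(T^{a-\delta}),\qquad
\cV(T)=cT^a(\log T)^{s-1}\Big(1+O\Big(\frac1{\log T}\Big)\Big),
$$
where $c>0$ is given explicitly by \eqref{eq:orbits} and \eqref{eq:constant}. If $s=1$, then $\cV(T)=cT^a+O(T^{a-\delta})$.
\end{theo}

For $m=2$ the order of growth in Theorem~\ref{theo:general} holds exactly for the stable forms, by Theorem~\ref{theo:binary}. For $m\ge3$ it fails for some stable forms (Remark~\ref{rema:stable}). We do not determine the true size of the error except in Theorem~\ref{theo:error}(3).

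Theorem~\ref{theo:general} rests on the mean ergodic theorem of \cite{GN12}, applied after the cusps of the height balls have been cut off. A log canonical threshold controls the volume of the cusps, as in \cite{CLT10}, and we bound it by induction on the number of variables. For Theorem~\ref{theo:error} we adapt the resolvent method of Selberg and Goldfeld--Sarnak \cite{GS83}. The main point is to replace the height by the distance to the boundary of the height ball, which gains one power of the spectral parameter. The loss from Hecke eigenvalues is reduced by a counting argument in the style of \cite{IS95}. The exponent $1/2$ for cubic forms comes from rational roots. It is the exponent $1/(n-1)$ familiar from Mahler's work on Thue inequalities \cite{Mah33}.

Section~\ref{sec:heights} reduces the problem to a count in $\SL_m(\fo_S)$, and Section~\ref{sec:mixing} compares this count with a volume. Sections~\ref{sec:lct} and~\ref{sec:volume} supply the geometry and the volume estimates. Section~\ref{sec:roots} studies the contribution of a rational root and completes Theorem~\ref{theo:binary}. Section~\ref{sec:resolvent} proves Theorem~\ref{theo:error}.

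\section{Height functions}\label{sec:heights}

Let $|\cdot|_v$ be the modulus of $F_v$. We use Lebesgue measure on $\bR$, twice Lebesgue measure on $\bC$, and $\vol(\fo_v)=1$ at finite places. For a form $h=\sum h_\alpha t^\alpha$ in any number of variables, set
$$
\|h\|_v=\max_\alpha|h_\alpha|_v\quad(v\nmid\infty),\qquad
\|h\|_v=\Big(\sum_\alpha\frac{\alpha!}{(\deg h)!}|h_\alpha|^2\Big)^{[F_v:\bR]/2}\quad(v\mid\infty).
$$
These norms are invariant under the standard maximal compact subgroup $K_v$ of the general linear group. Vectors are normed as linear forms, and matrices by their largest entry. For $h$ of degree $n$ we have
\begin{equation}\label{eq:lip}
\|h\circ A\|\ll\|h\|\|A\|^n,\qquad
\|h\circ A-h\circ B\|\ll\|h\|\|A-B\|\max(\|A\|,\|B\|)^{n-1}.
\end{equation}
The height on $\bP(W)(F)$ is $\sH([h])=\prod_v\|h\|_v$. Implied constants may depend on $F$, $S$, $f$ and $\ep$, and $C$ denotes a large constant.

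Let $G=\prod_{v\in S}\SL_m(F_v)$ and $\Gamma=\SL_m(\fo_S)$. Let $\mu=\prod\mu_v$ be the Haar measure defined by the gauge form $\mathrm dg/\mathrm d\det$. Put $\sH_f(g)=\prod_{v\in S}\|f\circ g_v\|_v$ and
$$
\sB(T)=\{g\in G\mid\sH_f(g)\le T\},\quad N(f,T)=\#(\Gamma\cap\sB(T)),\quad
V^*(f,T)=\frac{\mu(\sB(T))}{\mu(\Gamma\backslash G)}.
$$

\begin{lemm}
The set $\cU_f(\fo_S)$ is a finite union of $\Gamma$-orbits.
\end{lemm}
\begin{proof}
The variety $U_f$ is a quotient of $\SL_m$ by a finite group. It is therefore affine, and isomorphic to a closed orbit in some representation. A nonzero multiple of each coordinate extends to $\cU_f$, so $\cU_f(\fo_S)$ lies in a finitely generated $\Gamma$-stable $\fo_S$-module. Such a module meets a closed orbit in finitely many $\Gamma$-orbits \cite[Theorem 5.8]{PR94}.
\end{proof}

Let $[f_j]$ represent the orbits, let $w_j$ be the order of the stabilizer of $[f_j]$ in $\Gamma$, and let $b_j=\prod_{v\notin S}\|f_j\|_v$. Then
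\begin{equation}\label{eq:orbits}
N(\cU_f,T)=\sum_j\frac{N(f_j,T/b_j)}{w_j},\qquad\text{and we define}\qquad
\cV(T)=\sum_j\frac{V^*(f_j,T/b_j)}{w_j}.
\end{equation}
So it suffices to study $N(f,T)$. The height of \cite{TT14} is normalized by the discriminant. This changes only the constants $b_j$, and our theorems hold for it too.

Since $\Gamma$ is discrete, for a fixed compact neighborhood $O$ of the identity we have
\begin{equation}\label{eq:packing}
\#(\Gamma\cap A)\ll\mu(AO)\qquad(A\subset G).
\end{equation}

\begin{rema}
By \eqref{eq:lip}, $\sB(T)O\subset\sB(CT)$. Multiplication on the left behaves differently. Let $F=\bQ$, $S=\{\infty\}$, $m=2$, and let $f$ have distinct roots, one of them real. Then $\sB(T)$ contains a geodesic segment towards that root which reaches matrices of norm $\gg T^{1/(n-2)}$, so $\mu(O\sB(T))\gg T^{2/(n-2)}$. Hence the well-roundedness stated in \cite[Proposition 2.2]{TT14}, where $g$ is replaced by $g^{-1}$, fails for such forms. Our proofs do not depend on \cite{TT14}.
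\end{rema}

\section{Effective mixing}\label{sec:mixing}

For a matrix $A$ with $m$ rows, put $\rho_v(A)=\|A\|_v^n/\|f\circ A\|_v\gg1$. The function $\rho=\prod_{v\in S}\rho_v$ on $G$ measures depth in the cusps of $\sB(T)$. We keep the notation $a=m(m-1)/n$.

\begin{defi}
Let $\eta>0$. We say that $f$ is \emph{$\eta$-integrable} if, for each $v\in S$, the function $\|f\circ Y\|_v^{-a-\eta}$ is locally integrable on the space of nonzero $m\times(m-1)$ matrices $Y$ over $F_v$. We put
$$
\delta_\eta=\frac{m-1}{n\big(2+(m^2-1)(2d+1/\eta)\big)}.
$$
\end{defi}

The following is proved in Section~\ref{sec:volume}.

\begin{prop}\label{prop:volume}
Suppose that $f$ is $\eta$-integrable. For $T\ge2$ and $0<\omega\le1$,
\begin{enumerate}
\item $\int_{\sB(T)}\rho^\eta\,\mathrm d\mu\ll T^{a+\ep}$;
\item $\mu(\sB(e^\omega T)\setminus\sB(e^{-\omega}T))\ll\omega T^{a+\ep}$;
\item $V^*(f,T)=c(f)T^a(\log T)^{s-1}(1+O(1/\log T))$ with $c(f)>0$. If $s=1$, the relative error is $O(T^{-\delta_\eta})$.
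\end{enumerate}
\end{prop}

Let $\pi$ be the right regular representation on $L^2(\Gamma\backslash G)$.

\begin{theo}[{\cite[Theorem 4.5]{GN12}}]\label{theo:GN}
Let $A\subset G$ be a bounded Borel set with $\mu(A)\ge1$, and let $0\le\Phi\le\one_A$. On the functions of mean zero, $\pi(\Phi)$ has norm $O(\mu(A)^{1-\frac1{2m}+\ep})$.
\end{theo}

The cited theorem treats indicator functions, and we apply it to the sets $\{\Phi>t\}$. Its exponent is $1-1/(2n_e)+\ep$, where $n_e$ is an even integer such that the representation is $L^{2n_e+\ep}$. By strong approximation no factor of $G$ has an invariant vector of mean zero. So we may take $n_e\le m$, by \cite{Oh02} for $m\ge3$ and by \cite{GJ78} for $m=2$.

\begin{theo}\label{theo:count}
If $f$ is $\eta$-integrable, then $N(f,T)=V^*(f,T)+O(T^{a-\delta_\eta+\ep})$.
\end{theo}
\begin{proof}
Put $\omega=\Lambda^{-\eta}=T^{-\delta_\eta}$. The functions
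$$
\psi_j(g)=\prod_{v\in S}\max(0,1-|\log\rho_v(g_v)-j_v|),\qquad j\in\bZ^S,
$$
form a partition of unity, and $\psi_j=0$ unless all $j_v\ge-C$. Right multiplication by $O$ changes $\rho$ by a bounded factor. By \eqref{eq:packing} and Proposition~\ref{prop:volume}(1), we have $N(f,T)\ll T^{a+\ep}$, and the indices with $\sum j_v>\log\Lambda$ contribute $O(\omega T^{a+\ep})$ to both the count and the volume. There are $O((\log T)^s)$ other indices. Fix one.

Let $\omega_v=|\omega|_v$ for $v\mid\infty$ and $\omega_v=1$ otherwise. For a small constant $c_1$, let
$$
O_j=\{u\in G\mid \|u_v^{\pm1}-1\|_v\le c_1\omega_ve^{-j_v}\text{ for all }v\}.
$$
These sets inject into $\Gamma\backslash G$, and $\mu(O_j)\mu(O_0)\gg(\omega^{2d}/\Lambda)^{m^2-1}$. Let $g'=u^{-1}gu'$ with $u\in O_j$ and $u'\in O_0$. If $g$ or $g'$ lies in the support of $\psi_j$, then by \eqref{eq:lip} both $\log\sH_f$ and $\psi_j$ change by at most $\omega$ between $g$ and $g'$. With $\Phi^\pm=\psi_j\one_{\sB(e^{\pm\omega}T)}$, it follows that for all $g$
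$$
\Phi^-(g')-\omega\one_{\sB(T)}(g)\le(\psi_j\one_{\sB(T)})(g)\le\Phi^+(g')+\omega\one_{\sB(T)}(g).
$$
Sum over $g\in\Gamma$ and average over $u$ and $u'$. If $\alpha_j$ is the periodization of $\one_{O_j}/\mu(O_j)$, the term $\Phi^\pm(g')$ becomes
$$
\langle\pi(\Phi^\pm)\alpha_0,\alpha_j\rangle=\frac{\int\Phi^\pm\,\mathrm d\mu}{\mu(\Gamma\backslash G)}
+O\big(T^{a-\frac a{2m}+\ep}(\omega^{-2d}\Lambda)^{(m^2-1)/2}\big),
$$
by Theorem~\ref{theo:GN}. The error is $O(\omega T^{a+\ep})$ by the choice of $\delta_\eta$. Proposition~\ref{prop:volume}(2) finishes the proof.
\end{proof}

\section{Log canonical thresholds}\label{sec:lct}

We work over $\bC$. The log canonical threshold $\lct_x(\fa)$ of an ideal on a manifold is lower semicontinuous in $x$. It does not increase on restriction to a submanifold, and it is additive for sums of ideals in disjoint sets of variables \cite[Propositions 2.2 and 2.7]{DK01}. For a form $h$ on a vector space $V$, let $\fa_r(h)$ be the ideal on $V^r$ generated by the coefficients of $h(t_1y_1+\dots+t_ry_r)$.

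\begin{prop}\label{prop:lct}
Let $h$ be nonsingular of degree $n\ge3$, let $p=\dim V\ge1$, and let $r\ge\max(1,p-1)$. Then $\lct_0(\fa_r(h))\ge rp/n$, and
$$
\lct_Y(\fa_r(h))\ge r+\frac{(r-1)(p-2)}n\qquad\text{for }Y\ne0.
$$
\end{prop}
\begin{proof}
The second bound exceeds the first by $((n-2)r-p+2)/n>0$. The ideal is generated in degree $n$, so integration in polar coordinates shows that the second assertion implies the first. We prove the second by induction on $p$. The case $p=1$ is trivial.

The ideal is $\GL_r$-invariant, and the orbit closure of $Y$ contains a point $Y_0=(\xi,0,\dots,0)$ with $\xi\ne0$. By semicontinuity we may assume that $Y=Y_0$. We may also assume that $h(\xi)=0$. The ideal contains the $r$ functions
$$
h(y_1),\quad \mathrm dh_{y_1}(y_2),\quad\dots,\quad \mathrm dh_{y_1}(y_r),
$$
whose differentials at $Y_0$ are independent because $\mathrm dh_\xi\ne0$. This settles $p=2$. For $p\ge3$, let $Z$ be the germ of submanifold which they define. By additivity,
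$$
\lct_{Y_0}(\fa_r(h))=r+\lct_{Y_0}(\fa_r(h)|_Z).
$$
The gradient map $\bP(V)\to\bP(V^*)$ is a finite morphism. So the hypersurface $h=0$ in $\bP(\ker \mathrm dh_\xi)$ has finitely many singular points. By Bertini's theorem there is a hyperplane $V'\subset\ker \mathrm dh_\xi$ on which $h$ is nonsingular. Near $Y_0$, the manifold $Z$ contains $\{\xi\}\times(V')^{r-1}$, and the restriction of $\fa_r(h)$ to this subspace contains $\fa_{r-1}(h|_{V'})$. Hence $\lct_{Y_0}(\fa_r(h)|_Z)\ge(r-1)(p-2)/n$ by induction.
\end{proof}

\begin{coro}\label{coro:integrable}
A nonsingular form is $\eta$-integrable for all $0<\eta<1/3$. A binary form whose roots have multiplicity at most $k<n/2$ is $\eta$-integrable for all $0<\eta<1/k-2/n$.
\end{coro}
\begin{proof}
For $r=m-1$ and $p=m$, the threshold away from the origin is at least
$$
a+\frac{(n-3)(m-1)+1}n\ge a+\frac13.
$$
A log resolution defined over $F$ reduces integrability over $F_v$ to that of monomials, as in \cite[Lemma 4.1]{CLT10}. For $m=2$ we have $\|f\circ Y\|_v=|f(Y)|_v$, and the second claim is clear.
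\end{proof}

\begin{rema}\label{rema:stable}
For $m\ge3$, stability cannot replace nonsingularity in Theorem~\ref{theo:general}. Let $F=\bQ$ and $f=q^lh$, where $q=t_1t_3-t_2^2+t_4^2+\dots+t_m^2$ and $h$ is a nonsingular cubic form. Then $\|f\circ g\|\asymp\|q\circ g\|^l\|h\circ g\|$ is proper on $\SL_m(\bC)$, so $f$ is stable. The substitutions $(t_1,t_2,t_3)\mapsto(t_1+2bt_2+b^2t_3,t_2+bt_3,t_3)$ with $b\in\bZ$ fix $q$. They give $N(f,T)\gg T^{1/6}$, whereas $a\to0$ as $l\to\infty$.
\end{rema}

\section{Volumes of height balls}\label{sec:volume}

Let $f$ be $\eta$-integrable. For $v\in S$ put
$$
V_v(x)=\mu_v\{g\mid\|f\circ g\|_v\le x\},\quad
\Omega_v(x)=\vol\{Y\mid\|f\circ Y\|_v\le x\},\quad
\kappa_v=\int_{F_v^{m-1}}\frac{\mathrm db}{\|(1,b)\|_v^m},
$$
where $Y$ runs over $m\times(m-1)$ matrices. By homogeneity, $e^{-at}\Omega_v(e^t)$ is constant for $v\mid\infty$ and periodic otherwise. Let $\sigma_v(f)>0$ be its mean value.

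\begin{lemm}\label{lemm:local}
\begin{enumerate}
\item $\int_{\|f\circ g\|_v\le x}\rho_v^\eta\,\mathrm d\mu_v\ll x^a$ for $x>0$.
\item $V_v(x)=\kappa_v\Omega_v(x)+O(x^{a-\delta_\eta})$ for $x\ge1$.
\item The function $\|f\circ g\|_v$ is proper and bounded away from zero. If $v\mid\infty$, then $V_v$ is locally Lipschitz and $V_v'(x)\ll x^{a-1}$.
\end{enumerate}
\end{lemm}
\begin{proof}
We omit $v$. Cover the nonzero matrices $Y$ by the dilates of a shell $\|Y\|\asymp1$ and sum a geometric series. This gives
\begin{equation}\label{eq:shell}
\int_{\|f\circ Y\|\le x}\rho(Y)^\eta\,\mathrm dY\ll x^a\int_{\|Y\|\asymp1}\|f\circ Y\|^{-a-\eta}\,\mathrm dY\ll x^a.
\end{equation}
For $Y$ of rank $m-1$, let $\Delta(Y)$ be the largest absolute value of a maximal minor, say the one which omits row $i$. Let $w_Y$ be the multiple of the $i$-th basis vector with $\det(Y\,|\,w_Y)=1$. For $b\in F_v^{m-1}$ put
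$$
g_1=(Y\,|\,Yb+w_Y),\qquad g_0=(Y\,|\,Yb).
$$
The map $(Y,b)\mapsto g_1$ is a bijection onto $\SL_m(F_v)$, and it carries $\mathrm dY\,\mathrm db$ to $\mu_v$.

For (1), permute the columns with signs so that the largest cofactor of $g_1$ is a minor of $Y$. Then $\Delta(Y)\gg1$, and $\|b\|\ll1$ by Cramer's rule. Hence $\|g_1\|\ll\|Y\|$. Since also $\|f\circ Y\|\le\|f\circ g_1\|$, (1) follows from \eqref{eq:shell}.

For (2), let $E_i(x)=\{(Y,b)\mid\|f\circ g_i\|\le x\}$. We can write $(I\,|\,b)\in(A_b\,|\,0)K_v$ with $|\det A_b|=\|(1,b)\|$. The substitution $Y\mapsto YA_b$ shows that $E_0(x)$ has measure $\kappa\Omega(x)$, and with \eqref{eq:shell} that $\int_{E_0(x)}\rho(g_0)^\eta\ll x^a$.

Let $\Lambda=x^{\delta_\eta/\eta}$ and $R=(\Lambda x)^{1/n}$. The part of $E_i(x)$ where $\|g_i\|>R$ has measure $O(x^a\Lambda^{-\eta})$. The part where $\|g_i\|\le R$ and $\Delta(Y)<1$ has measure
$$
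\ll R^{m-1}\int_{\|Y\|\ll R}\Delta(Y)^{-3/2}\,\mathrm dY\ll x^a\Lambda^aR^{-(m-1)/2}.
$$
The integral converges because $\Delta(Y)$ is comparable to the product of the distances of the columns from the spans of their predecessors, and these spans have codimension at least two.

On the rest of $E_i(x)$ we have $\|g_1-g_0\|\le1$, so $\|f\circ g_1-f\circ g_0\|\ll x\Lambda/R$. For large $x$ this part lies in $E_{1-i}(x')$, where $x'=x$ if $v\nmid\infty$ and $x'=x(1+C(\Lambda/R)^{1/2})$ if $v\mid\infty$. All three errors are $O(x^{a-\delta_\eta})$, since
$$
\delta_\eta(1+a/\eta)\le\frac{m-1}{2n},\qquad\delta_\eta(2+1/\eta)\le\frac1n.
$$

For (3), note that $V_v(x)\ll x^a$ by (1), and that $\|f\circ g\|$ changes by a bounded factor under bounded right translations. This gives the first claim. For $v\mid\infty$, regard $\varphi=\log\|f\circ g\|$ as a function on the symmetric space. Its first two derivatives are bounded. Along a geodesic, $\varphi$ is a positive multiple of the logarithm of a positive combination of real exponentials \cite{KN79}, and at least two exponents occur by properness. So the Hessian is positive definite. If $t_0=\min\varphi$, it follows that $|\nabla\varphi|^2\gg\min(1,\varphi-t_0)$, and that $V_v(e^t)\ll t-t_0$ near $t_0$. The coarea formula and the divergence theorem give, for $t>t_0$,
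$$
\frac{\mathrm d}{\mathrm dt}V_v(e^t)\ll\frac1{\min(1,t-t_0)}\int_{\varphi=t}|\nabla\varphi|\ll\frac{V_v(e^t)}{\min(1,t-t_0)}\ll e^{at}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Assertion (1) follows from Lemma~\ref{lemm:local}(1) by splitting the local heights into dyadic ranges. For (2), fix $v_0\mid\infty$, split the other local heights dyadically, and apply Lemma~\ref{lemm:local}(3) at $v_0$.

For $s=1$, assertion (3) is Lemma~\ref{lemm:local}(2). Let $s\ge2$. The measure $e^{-at}\mathrm dV_v(e^t)$ is supported on a half line, and by partial integration its distribution function is $a\kappa_v\sigma_v(f)t+O(1)$ for $t\geq0$. The convolution $\lambda$ of these measures over $v\ne v_0$ therefore has distribution function
$$
\frac{t^{s-1}}{(s-1)!}\prod_{v\ne v_0}a\kappa_v\sigma_v(f)+O(t^{s-2})\qquad(t\ge1).
$$
Now $T^{-a}\mu(\sB(T))=\int\psi(\log T-t)\,\mathrm d\lambda(t)$, where $\psi(u)=e^{-au}V_{v_0}(e^u)$. This function vanishes for $u<-C$ and equals $\kappa_{v_0}\sigma_{v_0}(f)+O(e^{-\delta_\eta u})$ for $u\ge-C$. We obtain (3) with
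\begin{equation}\label{eq:constant}
c(f)=\frac{a^{s-1}}{(s-1)!\,\mu(\Gamma\backslash G)}\prod_{v\in S}\kappa_v\sigma_v(f).\qedhere
\end{equation}
\end{proof}

For example, if $F=\bQ$, $S=\{\infty\}$ and $m=2$, then $c(f)$ is $6/\pi$ times the area of $\{|f|\le1\}$.

\begin{proof}[Proof of Theorem~\ref{theo:general}, and of Theorem~\ref{theo:binary} for $k<n/2$]
Apply Corollary~\ref{coro:integrable}, Theorem~\ref{theo:count} and Proposition~\ref{prop:volume}(3) to each $f_j$ in \eqref{eq:orbits}. For $\eta$ close to $1/3$ we have $\delta_\eta>\delta$.
\end{proof}

\section{Rational roots}\label{sec:roots}

Let $m=2$. Suppose that $f$ has at least three distinct roots, and that one of them, $\xi$, is $F$-rational of multiplicity $k$. Put $\nu=n-k\ge2$ and $\cL=\log T$. Choose $g_\xi\in\SL_2(F)$ taking $\xi$ to $(1:0)$, with $g_\xi\in\SL_2(\bZ)$ if $F=\bQ$. Then $f\circ g_\xi^{-1}=c_0t_2^k\prod_{i=1}^\nu(t_1-\alpha_it_2)$, and the $\alpha_i$ are not all equal. For $g\in G$ write
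$$
g_\xi g_v\in\begin{pmatrix}1&\beta_v\\0&1\end{pmatrix}\begin{pmatrix}z_v^{-1}&0\\0&z_v\end{pmatrix}K_v,\qquad
r_v=\log|z_v|_v,\qquad R=e^{\sum r_v},\qquad Z=(T/R^n)^{1/\nu}.
$$
Then
\begin{equation}\label{eq:iwasawa}
\|f\circ g_v\|_v=e^{nr_v}\Big\|c_0t_2^k\prod_i\big(z_v^{-2}t_1+(\beta_v-\alpha_i)t_2\big)\Big\|_v
\asymp e^{nr_v}\prod_i\max(e^{-2r_v},|\beta_v-\alpha_i|_v).
\end{equation}
Let $\mathrm dr_v$ be Lebesgue measure if $v\mid\infty$ and counting measure otherwise, and fix $v_0\mid\infty$. For a function $\Theta$ of $(\beta,r)$, define the horospherical integral
$$
I_\Theta(R)=\int_{\sum r_v=\log R}\int\Theta\,\mathrm d\beta\prod_{v\ne v_0}\mathrm dr_v.
$$
Up to a constant factor, $\int\Theta\,\mathrm d\mu=\int I_\Theta(R)R\,\mathrm dR$. Write $I_T$ for $I_\Theta$ when $\Theta=\one_{\sB(T)}$.

Call $g$ \emph{$\ep$-generic} if $|\beta_v|_v\ge A_v:=T^\ep\max(1,e^{-2r_v})$ for all $v\in S$. In this section the implied constants are independent of $\ep$, and $T$ is large in terms of $\ep$. Put $x^\pm=\max(\pm x,0)$ and
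$$
J(t)=\int_{\sum x_v=t}\Big(\Big(\frac{1-nt}\nu-2\sum_vx_v^-\Big)^+\Big)^{s-1}\mathrm dx,
$$
with $J=1$ if $s=1$. This function is continuous, and positive on $[0,1/n)$.

\begin{lemm}\label{lemm:horo}
\begin{enumerate}
\item $I_T(R)\ll Z\min(1,Z)^{1/\nu}(\cL+|\log R|)^{2s-2}$ for all $R>0$.
\item Let $R\gg1$ and $Z\ge T^{2\ep}$. The elements which are not $\ep$-generic contribute $O(\ep Z\cL^{2s-2})$ to $I_T(R)$. The others contribute
$$
c_2Z\cL^{2s-2}\big(J(\log R/\cL)+O(\ep)\big),
$$
where $c_2>0$ is a constant.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $e^{u_v}=\max(e^{-2r_v},\min_i|\beta_v-\alpha_i|_v)$ and $j=\log Z-\sum u_v$. Each factor of the last product in \eqref{eq:iwasawa} is at least $e^{u_v}$, and one of them is $\gg1$. So on $\sB(T)$ we have
$$
\sum_vu_v^-\le\nu j+C,\qquad u_v+2r_v\ge0.
$$
In particular $j\ge(\log Z)^-/\nu-O(1)$. The $\beta$ for which $u$ lies in a given unit cube have measure $O(Ze^{-j})$. For fixed $j$, the displayed inequalities confine each of $(u_v)$ and $(u_v+2r_v)$ to an $(s-1)$-dimensional simplex of diameter $O(\cL+|\log R|+|j|)$. Summing over $j$ gives (1).

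If $g$ is not $\ep$-generic, then some $u_v$ or some $u_v+2r_v$ is at most $\ep\cL+C$. For $s\ge2$ this cuts one simplex down to a slab of width $O(\ep\cL+|j|)$. For $s=1$ it forces $j\ge\ep\cL-O(1)$. This proves the first half of (2).

For $\ep$-generic $g$, \eqref{eq:iwasawa} gives $\sH_f(g)=(1+o(1))R^n\prod_v|c_0|_v|\beta_v|_v^\nu$. We therefore need the volume of
\begin{equation}\label{eq:region}
\Big\{\beta\ \Big|\ |\beta_v|_v\ge A_v,\ \prod_v|\beta_v|_v\le Z'\Big\},\qquad Z'\sim Z\prod_v|c_0|_v^{-1/\nu}.
\end{equation}
For $s=1$ it is asymptotic to a constant multiple of $Z$. For $s\ge2$, put $\Lambda=\log(Z'/\prod A_v)$. The set is empty if $\Lambda<0$. Otherwise, integrating first over $\beta_{v_0}$, we find a constant multiple of $Z'(\Lambda^{s-1}+O(\cL^{s-2}))$. The remaining integral over $r=\cL x$ is a Riemann sum, which yields $J$ up to $O(\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:binary} for $k\ge n/2$]
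The root of multiplicity $k$ is unique, hence rational. The same holds for each $f_j$. Let $N_0$ be the order of growth asserted in the theorem.

The bottom rows of the matrices in $g_\xi\Gamma$ are the pairs which generate a fixed fractional ideal of $\fo_S$. Thus $R\gg1$ on $\Gamma$. By Schanuel's theorem \cite{Sch79}, taken one ideal class at a time, the number of these rows modulo $\fo_S^\times$ with $R\le x$ is asymptotic to $c_3x^2$, with $c_3>0$.

The norm of the bottom row of $g_\xi g_v$ is $e^{r_v}$, and the ratio of the norms of the two rows is comparable to $\max(|\beta_v|_v,e^{-2r_v})$. Both change by bounded factors under right multiplication by $O$. Consider the elements of $\Gamma\cap\sB(T)$ which are not $\ep$-generic or have $Z<T^{5\ep}$. By \eqref{eq:packing}, their number is bounded by a multiple of the volume of the set of $g\in\sB(CT)$ with $R\gg1$ which are not $2\ep$-generic or have $Z<T^{6\ep}$. Integrate Lemma~\ref{lemm:horo} against $R\,\mathrm dR$, using $R^2=T^{2/n}Z^{-2\nu/n}$ and $2\nu\le n$. For small $\ep$, this volume is $O(\ep N_0)$.

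It remains to count $\ep$-generic elements with $Z\ge T^{5\ep}$. For a fixed bottom row, $\beta$ runs over a translate of a fixed lattice in $\prod_{v\in S}F_v$. Adding a bounded element to $\beta$ changes each $|\beta_v|_v$ by a factor $1+o(1)$. So the count lies between the volumes of two regions of the form \eqref{eq:region}, with $A_v$ and $Z'$ changed by factors $1+o(1)$, divided by the covolume. When the row is multiplied by units, $r$ runs over a translate of the unit lattice in the hyperplane $\sum r_v=\log R$. As in Lemma~\ref{lemm:horo}, each class of rows contributes
$$
c_4T^{1/\nu}R^{-n/\nu}\cL^{2s-2}\big(J(\log R/\cL)+O(\ep)\big),\qquad c_4>0.
$$
If $k>n/2$, then $\sum R^{-n/\nu}$ converges, and the total is $c_4(J(0)\sum R^{-n/\nu}+O(\ep))N_0$. If $k=n/2$, partial summation gives $(2c_3c_4\int_0^{1/n}J+O(\ep))N_0$. Let $\ep\to0$.
\end{proof}

\section{The resolvent method}\label{sec:resolvent}

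Now $F=\bQ$, $m=2$, and $f$ has distinct roots. Put $X=T^{2/n}$ and $\Gamma_1=\mathrm{PSL}_2(\bZ)$. Let $0\le\theta\le7/64$ be such that the normalized Hecke eigenvalues of Maass forms for $\Gamma_1$ are $O(h^{\theta+\ep})$ whenever $h$ is a product of primes of $S$. Kim and Sarnak \cite{KS03} allow $\theta=7/64$, and we may take $\theta=0$ if $S=\{\infty\}$.

\subsection{Cells}
Let $\fH$ be the upper half plane, and let $\mathcal T_p$ be the vertex set of the tree of $\mathrm{PGL}_2(\bQ_p)$. Give $\fX=\fH\times\prod_{p\in S}\mathcal T_p$ the product of hyperbolic area and counting measure, and let $o$ be its base point. The group $\tilde\Gamma=\GL_2^+(\bZ_S)/\bZ_S^\times$ acts on $\fX$. It is transitive on $\prod\mathcal T_p$, with stabilizer $\Gamma_1$. The orbit $Go$ consists of the points whose tree coordinates have even distance from the base vertices, and its stabilizer in $\tilde\Gamma$ is $\Gamma/\{\pm1\}$. We regard $\sB(T)$ as the subset of $Go$ where $\sum\varphi_v\le\log X$, with
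$$
\varphi_v(g)=\tfrac2n\log\|f\circ g\|_v-\log|\det g|_v.
$$
Then
$$
N(f,T)-V^*(f,T)=2D(\one_{\sB(T)}),\qquad\text{where}\quad
D(\Theta)=\sum_{\gamma\in\tilde\Gamma}\Theta(\gamma o)-\frac3\pi\int_\fX\Theta.
$$

At the real place, $\varphi_\infty(x+iy)=-\log y+\frac1n\log Q(x,y)$ with $Q=\|f(yt_1+xt_2,t_2)\|^2$. The polynomial $Q$ vanishes only at the real roots of $f$, and there its Hessian is positive definite. Using the charts $z$ and $-1/z$, take a smooth partition of unity on the Riemann sphere minus the real roots, which is dyadic near each real root and finite elsewhere. Rescale each dyadic annulus of radius $1/q_\infty$ to unit size, and put $q_\infty=1$ for the other terms. Each term then has the form $\chi(g_1z)$ with $g_1\in\GL_2^+(\bR)$, and on the support of $\chi$
$$
\varphi_\infty\circ g_1^{-1}=(1-\tfrac2n)\log q_\infty+\varphi,\qquad\varphi=\phi-\log y.
$$
Here $\chi\ge0$ and $\phi$ stay in a bounded subset of $C_c^\infty(\bC)$. The functions $\Phi=\chi\one_{\{\varphi\le L\}}$ on $\fH$ have the following properties, uniformly.
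\begin{enumerate}
\item[(a)] $\Phi=0$ unless $L\ge-C$, and $\Phi$ is supported within distance $L+O(1)$ of $i$.
\item[(b)] $\Phi$ has bounded variation along every circle and line.
\item[(c)] For $\omega\le2$, the part of the support of $\chi$ where $|\varphi-L|\le\omega$ has area $O(\omega e^L)$.
\end{enumerate}
Property (b) holds because the level curves of $\varphi_\infty$ are algebraic of bounded degree. Property (c) is clear for large $L$. For bounded $L$ it follows from the convexity and the gradient bound in the proof of Lemma~\ref{lemm:local}(3).

A vertex of $\mathcal T_p$ at distance $j$ from the base vertex corresponds to a disc of radius $p^{-j}$ in $\bP^1$ for the chordal metric. If $\zeta\in\bP^1(\bQ_p)$ is a center of the disc, Gauss's lemma gives
$$
\varphi_p=j\log p+\frac2n\sum_{f(\alpha)=0}\log\max(p^{-j},\dist(\zeta,\alpha))+\text{const}.
$$
Call the vertex \emph{inner} if its disc in $\bP^1(\bar\bQ_p)$ contains a root. There are at most $n$ inner vertices at each distance. We partition $\mathcal T_p$ into sets $A_p$, each consisting of the descendants in generation $k_p$ of a vertex $c_p$. Either $c_p$ is inner and $k_p=0$, or $c_p$ is a non-inner child of an inner vertex and $k_p\ge0$. Put $q_p=p^j$, where $j$ is the distance of $c_p$ from the base vertex. On $A_p$, the function $\varphi_p$ is constant and equal to $(1-\frac2n)\log q_p+k_p\log p+O(1)$.

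Multiplying these partitions, we write $\one_{\sB(T)}$ as a sum of $O(X^\ep)$ nonzero \emph{cells}
$$
\Theta=\Phi(g_1z)\prod_p\one_{A_p}.
$$
The \emph{center} of the cell is $c=(g_1^{-1}i,(c_p))\in\fX$. With $q=\prod_{v\in S}q_v$, its \emph{mass} is
$$
M=e^L\prod_pp^{k_p}\asymp Xq^{2/n-1}.
$$
For a primitive $\xi\in\bZ^2$, define $R_\xi(go)=\prod_{v\in S}\|g_v^{-1}\xi\|_v|\det g_v|_v^{1/2}$. If $\xi$ is a root of $f$, this extends the function $R$ of Section~\ref{sec:roots}. The \emph{altitude} of the cell is $Y=\max_\xi R_\xi(c)^{-2}$. It is the largest imaginary part of a point representing $c$ in $\tilde\Gamma\backslash\fX=\Gamma_1\backslash\fH$. So $Y\gg1$, and at most one pair $\pm\xi$ has $R_\xi(c)<1$.

\begin{lemm}\label{lemm:altitude}
We have $Y\ll(X/M)^{n/(n-2)}$. If the maximum is attained at a vector $\xi$ with $f(\xi)\ne0$, then $Y\ll X/M$.
\end{lemm}
\begin{proof}
Write $c=go$. Since $\prod\|g_v\|_v^2/|\det g_v|_v\asymp q$, we have $1\le\prod_{v\in S}\|\xi\|_v\ll q^{1/2}R_\xi(c)$. Thus $Y\ll q$. If $f(\xi)\ne0$, then \eqref{eq:lip} gives $1\ll\prod_{v\in S}|f(\xi)|_v^{2/n}\ll q^{1-2/n}R_\xi(c)^2$.
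\end{proof}

\subsection{Counting in a cell}

\begin{prop}\label{prop:cell}
Up to a factor $X^\ep$, every cell satisfies
\begin{enumerate}
\item $D(\Theta)\ll M$;
\item $D(\Theta)\ll M/Y+(MY)^{1/2}$;
\item $D(\Theta)\ll M/\tau+(MY\tau)^{1/2}(1+M/\tau^2)^\theta$ for $1\le\tau\le X$.
\end{enumerate}
If the altitude is attained at a root $\xi$, then in the coordinates of Section~\ref{sec:roots}
\begin{equation}\label{eq:constantterm}
\sum_{\gamma\in\tilde\Gamma}\Theta(\gamma o)=\sum_{P\in\bP^1(\bQ)}I_\Theta(\sH(P))+O(X^\ep M/Y).
\end{equation}
\end{prop}

We need two preliminaries. First, the classical bound in Gauss's circle problem and M\"obius inversion give
\begin{equation}\label{eq:gauss}
\cE(R):=\#\{P\in\bP^1(\bQ)\mid\sH(P)\le R\}-\tfrac3\pi R^2\ll\min(R,R^2).
\end{equation}
Second, let $\cM_h$ be the set of integral matrices of determinant $h$ modulo $\pm1$, and let $\sT_hu(z)=\sum_{\gamma\in\Gamma_1\backslash\cM_h}u(\gamma z)$. We write $\int_j$ for the sum over Hecke--Maass cusp forms together with the integral over Eisenstein series. The form $u_j$ has Laplace eigenvalue $\frac14+t_j^2$ with $t_j$ real, and $\sT_hu_j=h^{1/2}\lambda_j(h)u_j$.

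\begin{lemm}\label{lemm:density}
If $U\ge1$ and $h$ is a product of primes of $S$, then
$$
\int_{|t_j|\le U}|\lambda_j(h)u_j(i)|^2\ll h^\ep U^2(1+h/U^2)^{2\theta}.
$$
\end{lemm}
\begin{proof}
Suppose that $\gamma\in\cM_l$ moves $i$ by at most $1/U$. Then
$$
A=(\gamma_{11}-\gamma_{22})^2+(\gamma_{12}+\gamma_{21})^2\ll l/U^2,\qquad
(\gamma_{11}+\gamma_{22})^2+(\gamma_{12}-\gamma_{21})^2=A+4l.
$$
So there are $O(l^\ep(1+l/U^2))$ such $\gamma$. Let $\alpha$ be the periodization of the indicator function of the disc of radius $1/(10U)$ about $i$. The Selberg transform of the disc is $\gg U^{-2}$ on $[-U,U]$. Hence
$$
\frac h{U^4}\int_{|t_j|\le U}|\lambda_j(h)u_j(i)|^2\ll\|\sT_h\alpha\|_2^2=\sum_{b\mid h}b\,\langle\sT_{h^2/b^2}\alpha,\alpha\rangle\ll\frac{h^\ep}{U^2}\Big(h+\frac{h^2}{U^2}\Big).
$$
This proves the lemma for $h\le U^2$. Otherwise write $h=h_1h_2$ with $U^2\ll h_1\le U^2$. The Hecke relations give $|\lambda_j(h)|\le\sum_{b\mid(h_1,h_2)}|\lambda_j(h_1/b)\lambda_j(h_2/b)|$, and we bound the second factor by $O(h_2^{\theta+\ep})$.
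\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
The set $A_p$ consists of the vertices at distance $k_p,k_p-2,\dots$ from $c_p$, with those at distance $k_p-1,k_p-3,\dots$ from the parent of $c_p$ removed. So $D(\Theta)$ is a signed sum of at most $2^{s-1}$ expressions
$$
D'(\Phi)=\sum_{\gamma\in\cM_h}\Phi(g\gamma i)-\frac3\pi\sigma_1(h)\int_\fH\Phi.
$$
Here $\sigma_1(h)$ is the sum of the divisors of $h$, $he^L\asymp M$, and $g=g_1\gamma_c$, where $\gamma_c\in\tilde\Gamma$ takes the base vertices to the $c_p$ or their parents. We choose $\gamma_c$ to take $\infty$ to a point $\xi$ at which the altitude is attained. Then $g^{-1}i=x_0+iy_0$ with $y_0\asymp Y$.

\emph{The first two bounds.} The set $\cM_h$ is a union of $\sigma_1(h)$ cosets $\gamma\Gamma_1$, and the orbit $\Gamma_1i$ is uniformly discrete. So (a) gives (1).

If the bottom row of $\gamma\in\cM_h$ has length $R$, then $\gamma i=x+ih/R^2$. By (a), $\Phi(g(x+ih/R^2))$ vanishes unless
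$$
R^2\ll\frac{MY}{(x-x_0)^2+Y^2},\qquad|x-x_0|\ll Ye^L.
$$
By \eqref{eq:gauss}, the number of classes in $\cM_h$ modulo integral translations, with bottom row of length at most $R$, is
$$
\sum_{b\mid h}b\,\#\{P\mid\sH(P)\le R/b\}=\frac{3\sigma_1(h)}{\pi h}R^2+O(h^\ep R).
$$
Replace the sum over each class by an integral over $x$. By (b) this costs $O(1)$ per class, and $O(h^\ep M/Y)$ in total. For each $x$, now replace the sum over classes by an integral over $R$. By (b) the total cost is
$$
\ll h^\ep\int_{|x-x_0|\ll Ye^L}\Big(\frac{MY}{(x-x_0)^2+Y^2}\Big)^{1/2}\mathrm dx\ll X^{2\ep}(MY)^{1/2}.
$$
This proves (2).

The first replacement averages $\sum\Theta(\gamma o)$ over the translates of $\Theta$ by the real unipotent group fixing $\xi$. Since $\bR+\bZ_S$ is dense in $\bQ_S=\prod_{v\in S}\bQ_v$, this equals the average over $\bQ_S/\bZ_S$. That average unfolds to the sum in \eqref{eq:constantterm}.

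\emph{Periodization.} For (3), put $\mathsf P\Psi(z)=\sum_{\gamma\in\Gamma_1}\Psi(g\gamma z)$. If $\mathsf P\Psi$ and $\Delta\mathsf P\Psi$ are square integrable, where $\Delta=y^2(\partial_x^2+\partial_y^2)$, then
\begin{equation}\label{eq:spectral}
D'(\Psi)=h^{1/2}\int_j\lambda_j(h)u_j(i)\langle\mathsf P\Psi,u_j\rangle.
\end{equation}
A disc of radius one contains $\gamma g^{-1}i$ for $O(Y)$ elements $\gamma\in\Gamma_1$. This has two consequences. If $\Psi$ is supported in a fixed compact subset of $\fH$, then $\|\mathsf P\Psi\|_2^2\ll Y\|\Psi\|_2^2$. If $\Psi$ is supported in a fixed bounded subset of $\bC$ and $|\Psi|\le y^{3/2}$, then $\Psi(z)\ll e^{-\frac32\dist(z,i)}$, so
\begin{equation}\label{eq:period}
\|\mathsf P\Psi\|_2^2\le\|\mathsf P\Psi\|_1\|\mathsf P\Psi\|_\infty\ll Y.
\end{equation}
Fix a smooth decreasing function $\mathsf W$ which is $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. Fix a small $y_1$ and then a large $L_0$. After splitting $\chi$ into two parts, we are in one of two cases.

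\emph{Case 1: $L\le L_0$, or $y\ge y_1/2$ on the support of $\chi$.} Put $\Psi_U=\chi\mathsf W(U(\varphi-L'))$ with $L'=L\pm1/\tau$. The two functions $\Psi_\tau$ bound $\Phi$ from above and below. By (c), it suffices to bound $D'(\Psi_\tau)$, at a cost $O(h^\ep M/\tau)$.

For $1\le U\le\tau$ the functions $\Psi_U$ are supported in a fixed compact subset of $\fH$. By (c), $\|\Psi_\tau-\Psi_U\|_2^2\ll U^{-1}$ and $\|\Delta\Psi_U\|_2^2\ll U^3$. Therefore, for all $U\ge1$,
$$
\int_{1+|t_j|\asymp U}|\langle\mathsf P\Psi_\tau,u_j\rangle|^2\ll\frac YU\min(1,\tau/U)^3.
$$
By Cauchy--Schwarz and Lemma~\ref{lemm:density}, this range contributes to \eqref{eq:spectral}
\begin{equation}\label{eq:dyadic}
\ll X^\ep(MYU)^{1/2}(1+M/U^2)^\theta\min(1,\tau/U)^{3/2}.
\end{equation}
Since $\theta<1/4$, the sum over dyadic $U$ is dominated by $U\asymp\tau$. This gives (3).

\emph{Case 2: $L>L_0$, and $y\le y_1$ on the support of $\chi$.} We replace $\varphi$ by a function $\varrho=\psi-\log y$ with the same level curve at $L$ and with hyperbolic gradient of length one, as in the construction of geodesic defining functions \cite{GL91}. It suffices to solve
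$$
\psi_y=\frac{y\psi_x^2}{1+\sqrt{1-y^2\psi_x^2}},\qquad\psi=\phi\ \text{ on }\ \{\varphi=L\}.
$$
The equation is smooth across $y=0$. The curve $\{\varphi=L\}$ is the graph of a function of $x$ which is $O(e^{-L})$ with all its derivatives, so it is uniformly noncharacteristic. The method of characteristics gives a solution on $|y|\le2y_1$ with uniformly bounded derivatives. Both $\varphi$ and $\varrho$ decrease in $y$ for $0<y\le2y_1$, so $\Phi=\chi\one_{\{\varrho\le L\}}$. As before, it suffices to treat
$$
\Psi=\chi\mathsf W(\tau(\varrho-L'))=\frac1{2\pi i}\int_{\Re w=2}\widetilde{\mathsf W}(w)e^{wL'}\chi e^{-w\varrho}\,\mathrm dw,
$$
where $\widetilde{\mathsf W}(w)=\int\mathsf W(\tau x)e^{wx}\mathrm dx\ll|w|^{-1}(1+|w|/\tau)^{-10}$ for $\frac12\le\Re w\le2$.

Because $|\nabla\varrho|=1$, the terms in $w^2$ cancel in
$$
\Xi_w:=(\Delta+w(1-w))(\chi e^{-w\varrho})
=e^{-w\varrho}\big(\Delta\chi-2w\langle\nabla\chi,\nabla\varrho\rangle+w(1-\Delta\varrho)\chi\big).
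$$
We have $|\nabla\chi|\ll y$, $\Delta\chi\ll y^2$ and $1-\Delta\varrho\ll y^2$. So $\Xi_w\ll|w|y^{3/2}$ in the strip, and \eqref{eq:period} gives $\|\mathsf P\Xi_w\|_2\ll|w|Y^{1/2}$. On $\Re w=2$, \eqref{eq:spectral} becomes
$$
D'(\chi e^{-w\varrho})=\mathsf Z(w):=-h^{1/2}\int_j\frac{\lambda_j(h)u_j(i)\langle\mathsf P\Xi_w,u_j\rangle}{(w-\frac12)^2+t_j^2}.
$$
The function $\mathsf Z$ is holomorphic for $\Re w>\frac12$, with $\mathsf Z(w)=O(|w|^3)$ on closed substrips. Move the contour to $\Re w=\frac12+\ep$. On this line,
$$
\int_{|w|\asymp U}\frac{|w|^2\,|\mathrm dw|}{|(w-\frac12)^2+t_j^2|^2}\ll\min(1,U/|t_j|)^4.
$$
By Cauchy--Schwarz and Lemma~\ref{lemm:density},
$$
\int_{|w|\asymp U}|\mathsf Z(w)|^2|\mathrm dw|\ll h^{1+\ep}YU^2(1+h/U^2)^{2\theta}.
$$
A second use of Cauchy--Schwarz bounds the contribution of $|w|\asymp U$ to $D'(\Psi)$ by \eqref{eq:dyadic}. This proves (3).
\end{proof}

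\subsection{Proof of Theorem~\ref{theo:error}}
Let $X^{2/3}\le E\le X$. Cells with $M\le E$ have $D(\Theta)\ll X^\ep E$. For the others, Proposition~\ref{prop:cell}(3) with $\tau=M/E$ gives
\begin{equation}\label{eq:final}
D(\Theta)\ll X^\ep\big(E+M^{1-\theta}Y^{1/2}E^{2\theta-1/2}\big).
\end{equation}

Let $n\ge5$. Then $Y\ll(X/M)^{5/3}$ by Lemma~\ref{lemm:altitude}, and $\theta<1/6$. So $M^{1-\theta}Y^{1/2}\ll X^{1-\theta}$, and every cell has $D(\Theta)\ll X^\ep E$ for $E=X^{(2-2\theta)/(3-4\theta)}$.

Let $n=4$, so that $Y\ll(X/M)^2$. If $M>E$ and $Y\ge M/E$, then Proposition~\ref{prop:cell}(2) gives $D(\Theta)\ll X^\ep(E+XE^{-1/2})\ll X^\ep E$. If $Y<M/E$, we insert $Y\ll\min(M/E,(X/M)^2)$ in \eqref{eq:final}. The result is largest when $M^3=X^2E$, where the second term is $X^{1-2\theta/3}E^{5\theta/3-1/2}$. So we may take $E=X^{(6-4\theta)/(9-10\theta)}$.

For $\theta=7/64$ these two exponents of $X$ are $57/82$ and $178/253$. For $\theta=0$ both are $2/3$. This proves (1).

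If $S=\{\infty\}$, each cell has area $e^L\int\chi(x)e^{-\phi(x)}\mathrm dx+O(1+|L|)$. Summing, we find that $\sB(T)$ has area $X\int_\bR|f(x,1)|^{-2/n}\mathrm dx+O(\log^2X)$. This proves (2).

Finally let $n=3$, so that $T^{1/2}=X^{3/4}$ and $M\ll XY^{-1/3}$. Take $\theta=7/64$ and $E=X^{11/15}$. Say that a cell is \emph{attached} to a rational root $\xi$ if $R_\xi(c)^{-2}\ge X^{1/5}$; its altitude is then attained at $\xi$. By Lemma~\ref{lemm:altitude}, an unattached cell has $Y\ll X/M$ or $Y\le X^{1/5}$. In both cases the second term of \eqref{eq:final} is $O(X^{29/40})$, and $29/40<11/15$. An attached cell has $M/Y\ll XY^{-4/3}\le E$.

Let $\Theta_\xi$ be the sum of the cells attached to $\xi$. Since $\int_\fX\Theta=\int I_\Theta(R)\,\mathrm d(R^2)$, formula \eqref{eq:constantterm} gives
\begin{equation}\label{eq:secondary}
D(\one_{\sB(T)})=\sum_\xi\int_0^\infty I_{\Theta_\xi}(R)\,\mathrm d\cE(R)+O(X^{11/15+\ep}),
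\end{equation}
where $\xi$ runs over the roots of $f$ in $\bP^1(\bQ)$.

Fix $\xi$, and put $\iota_T=I_{\Theta_\xi}/(T^{1/2}\cL^{2s-2})$. We claim that for each fixed $R>0$
\begin{equation}\label{eq:pointwise}
\iota_T(R)\to c_2J(0)R^{-3/2}\qquad(T\to\infty).
\end{equation}
Lemma~\ref{lemm:horo}(2) gives this limit with $I_T$ in place of $I_{\Theta_\xi}$. Consider a cell $\Theta$ which is not attached to $\xi$, and let $(\beta^0,r^0)$ be the coordinates of its center. Give the edges of $\mathcal T_p$ length $\log p$. On the cell, the sum over $v$ of the distances to the center is at most $\log M+O(1)$. In coordinates this says
$$
\prod_{v\in S}\max(|\beta_v-\beta_v^0|_v,e^{-2r_v},e^{-2r_v^0})\ll\frac{M^{1/2}}{R\,R_\xi(c)}\ll\frac{X^{3/5}}R.
$$
All $r_v$ and $r_v^0$ are $O(\cL)$, so a dyadic decomposition gives $I_\Theta(R)\ll_RX^{3/5+\ep}$. This proves \eqref{eq:pointwise}.

The function $\Theta_\xi$ has bounded variation along geodesic segments of bounded length in $\fH$, and such a segment lies in $\sB(CT)$ if it meets $\sB(T)$. By Lemma~\ref{lemm:horo}(1), the supremum and the variation of $\iota_T$ on $[R,2R]$ are therefore $O(R^{-3/2}(1+|\log R|)^{2s-2})$. By partial integration and \eqref{eq:gauss}, both tails of $\int\iota_T\,\mathrm d\cE$ are small, uniformly in $T$. So \eqref{eq:pointwise} and bounded convergence give
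$$
\int_0^\infty\iota_T\,\mathrm d\cE\to c_2J(0)\int_0^\infty R^{-3/2}\,\mathrm d\cE(R).
$$
For $\frac12<w<1$, the integral $\int_0^\infty R^{-2w}\mathrm d\cE(R)$ is the analytic continuation of
$$
\sum_{P\in\bP^1(\bQ)}\sH(P)^{-2w}=\frac{2\zeta(w)L(w,\chi_{-4})}{\zeta(2w)},
$$
and this is negative at $w=3/4$. By \eqref{eq:secondary},
$$
N(f,T)-V^*(f,T)=-(c_f'+o(1))T^{1/2}(\log T)^{2s-2},
$$
where $c_f'>0$ if $f$ has a rational root and $c_f'=0$ otherwise. For $n=3$ we have $X_f=\bP^3$, and $\cU_f(\bZ_S)$ contains the form $t_1t_2(t_1+t_2)$, which has discriminant one. So at least one $f_j$ in \eqref{eq:orbits} has a rational root. This proves (3). \qed

\end{document}
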